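\documentclass[12pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathrm{d}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Imag}{\mathop{\mathrm{Im}}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
{\LARGE Renormalization group equations and separability\\[0.3ex]
in Hamiltonian systems with many degrees of freedom}
\end{center}
\vspace*{1em}

\begin{abstract}
We study the isotropic harmonic oscillator with any number of degrees of freedom, perturbed by an analytic potential whose Taylor series starts at degree three or higher. We prove that its renormalization group equation is Hamiltonian up to the fourth order of the small parameter if and only if the potential separates after a rotation of the coordinates. The equation is then Hamiltonian and integrable at every order. The order four cannot be lowered.
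\end{abstract}

A Hamiltonian system with several degrees of freedom seldom has enough integrals to be solved, and its motion near an equilibrium is usually studied by expansion in a small parameter. The secular terms which spoil such an expansion can be removed by averaging or by canonical perturbation theory \cite{hori,deprit}. The renormalization group method \cite{chen,kunihiro} absorbs them into the amplitudes of the unperturbed solution. The amplitudes then obey the renormalization group equation (RGE), which need not be a canonical equation.

Yamaguchi and Nambu \cite{yn1} found that this loss of canonical form is related to integrability. For two degrees of freedom and a homogeneous cubic or quartic perturbation, they showed that the system is integrable whenever its RGE is Hamiltonian up to the second leading order. In the closest earlier work known to us \cite{yn2}, they treated even analytic potentials, again with two degrees of freedom, and showed that the RGE is Hamiltonian up to the second order exactly when the system separates by a rotation. They expected, without giving a proof, that this extends to many degrees of freedom, and to potentials with odd terms at the fourth order. Uwano \cite{uwano} characterized separable homogeneous potentials of odd degree in the plane by a different condition, on the Birkhoff--Gustavson normal form. Here we remove the restrictions on dimension, degree, homogeneity and parity together. The main result is the following.

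\begin{theorem}
Let $n\ge1$ and
\begin{equation}\label{ham}
H(q,p)=\frac12\left(|p|^2+|q|^2\right)+\epsilon V(q),\qquad q,p\in\mathbb{R}^n,
\end{equation}
where $V$ is real analytic near the origin and $V(q)=O(|q|^3)$. The following are equivalent.
\begin{enumerate}
\item[(i)] The RGE of (\ref{ham}) is Hamiltonian up to and including the order $\epsilon^4$.
\item[(ii)] The RGE is Hamiltonian at every order.
\item[(iii)] $V$ is separable, that is, $V=v_1(q_1)+\cdots+v_n(q_n)$ in some orthonormal coordinates.
\end{enumerate}
When they hold, the system (\ref{ham}) and every truncation of its RGE are integrable. If $V$ is even, then $\epsilon^4$ may be replaced by $\epsilon^2$ in (i), and $V$ may contain quadratic terms.
\end{theorem}

As in \cite{yn1,yn2}, ``Hamiltonian'' means canonical with respect to the amplitudes $(B,C)$ of the unperturbed solution $B\cos t+C\sin t$. For a homogeneous potential the second leading order is $\epsilon^2$ or $\epsilon^4$, according as the degree is even or odd. The theorem of \cite{yn1} therefore holds in every dimension and every degree $\ge3$. Both orders are sharp: we shall see that the RGE is always Hamiltonian at the order $\epsilon$, and up to $\epsilon^3$ when $V$ is odd.

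\medskip
We begin by writing the renormalization group method in a form suited to high orders; compare \cite{kuniba}. Put $A=(B-iC)/2\in\mathbb{C}^n$. Let $D$ be the vector field generating the phase rotation $A\mapsto e^{it}A$, and let $[f]_k$ be the part of a function $f(A,\bar A)$ on which $D$ acts as $ik$. A function of $q$ inside this bracket is evaluated at $q=A+\bar A$. The dot product is extended bilinearly to $\mathbb{C}^n$.

There are a unique real formal series $Q=A+\bar A+\epsilon u+\cdots$ and a unique real formal vector field $F=\epsilon F_1+\epsilon^2F_2+\cdots$ commuting with $D$ such that
\begin{equation}\label{rec}
(D+F)^2Q+Q=-\epsilon\nabla V(Q),\qquad [Q]_1=A .
\end{equation}
Indeed, at each order the harmonics $k\ne\pm1$ determine $Q$, and the first harmonic
\begin{equation}\label{first}
2iFA+F^2A=-\epsilon[\nabla V(Q)]_1
\end{equation}
determines $F$. The series $Q(e^{it}\exp((t-t_0)F)A)$ solves the equation of motion, and its coefficient of $e^{it}$ equals $A$ at $t=t_0$. It is thus the naive expansion of \cite{yn1}, to which no homogeneous solutions are added. Requiring that it be independent of $t_0$ when $A=A(t_0)$ gives the RGE $\D A/\D t=FA$.

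As an example take one degree of freedom. By induction in (\ref{rec}), $Q$ has real Taylor coefficients and $FA$ has imaginary ones. The RGE is therefore $\D A/\D t=i\sigma(|A|^2)A$ with $\sigma$ real, which is Hamiltonian and conserves $|A|^2$. Equation (\ref{rec}) commutes with orthogonal transformations, and it splits when $V$ does. This proves (iii)$\Rightarrow$(ii) and the assertion on integrability. Since (ii)$\Rightarrow$(i) is trivial, it remains to prove (i)$\Rightarrow$(iii).

\medskip
To express condition (i), put
\[
\omega=\sum_j\D C_j\wedge\D B_j=2i\sum_j\D A_j\wedge\D\bar A_j,\qquad
\Delta^{(N)}=-\Lie_{F_N}\omega ,
\]
where $\Lie$ is the Lie derivative. The field $F_N$ is Hamiltonian if and only if $\Delta^{(N)}=0$. The Hamiltonian field $X_K$ of a function $K$ is given by $\iota_{X_K}\omega=-\D K$, or $X_KA=\frac i2\,\partial K/\partial\bar A$. We write $\D=\partial+\bar\partial$ as usual.

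Let $V^+$ and $V^-$ be the even and odd parts of $V$, and set $g=\nabla V^-$ and $g_k=[g]_k$. Only even $k$ occur in $g$. Define
\begin{equation}\label{defs}
\begin{gathered}
U=[V^+]_0,\qquad \theta_1=\Imag\partial U,\\
W=\frac12\sum_{k\ \mathrm{even}}\frac{|g_k|^2}{k^2-1},\qquad
\Theta=\Imag\partial W+\sum_{k\ \mathrm{even}}\frac{k\,\Imag(\bar g_k\cdot\D g_k)}{(k^2-1)^2}.
\end{gathered}
\end{equation}
Equation (\ref{rec}) gives $[u]_k=[\nabla V]_k/(k^2-1)$ for $k\neq\pm1$. Since $\partial[f]_k/\partial\bar A=[\nabla f]_{k+1}$, Eq.~(\ref{first}) gives $F_1=X_U$ and $F_2=F_2^++X_W$, where $F_2^+$ is the second order field of $V^+$ alone. For $n=2$ this computation is in \cite{yn2}.

We avoid computing $F_3$ and $F_4$ by averaging the symplectic form over the phase, as in Kruskal's theory of nearly periodic systems \cite{kruskal}. With $P=(D+F)Q$, the map $A\mapsto(Q,P)$ carries $D+F$ to the Hamiltonian field of (\ref{ham}). Hence $D+F$ preserves $\D(P\cdot\D Q)$. The phase average of this statement is $\Lie_F\D\theta=0$, where
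\[
\theta=\sum_k[P]_k\cdot\D[Q]_{-k}=\theta_0+\epsilon\theta_1+\epsilon^2(\theta_2^++\Theta)+\cdots,\qquad \D\theta_0=\omega ,
\]
and $\theta_2^+$ belongs to $V^+$ alone. Here we used $[P]_1=iA+FA$, and $[P]_k=\epsilon ik[u]_k+O(\epsilon^2)$ for $k\ne\pm1$. Expanding in $\epsilon$, we get $\Delta^{(1)}=0$ and
\begin{align}
\Delta^{(2)}&=\Lie_{X_U}\D\theta_1,\label{D2}\\
\Delta^{(3)}&=\Lie_{X_U}\D\Theta+\Lie_{X_W}\D\theta_1\qquad\text{if $V^+$ is separable},\label{D3}\\
\Delta^{(4)}&=\Lie_{X_W}\D\Theta\qquad\text{if $V^+=0$}.\label{D4}
\end{align}
In (\ref{D3}) the terms made of $V^+$ alone cancel by (iii)$\Rightarrow$(ii). For odd $V$ we have $\Delta^{(2)}=\Delta^{(3)}=0$, which proves the sharpness stated above. We also note, by taking the $\D\bar A\wedge\D\bar A$ component, that for real functions $K$ and $K'$
\begin{equation}\label{sym}
\Lie_{X_K}\D\Imag\partial K'=0\quad\Longrightarrow\quad
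\sum_j\frac{\partial^2K}{\partial\bar A_m\partial\bar A_j}\frac{\partial^2K'}{\partial A_j\partial\bar A_l}
\ \text{ is symmetric in $m,l$.}
\end{equation}

We first treat the even part of the potential.

\begin{lemma}\label{even}
If $\Delta^{(2)}=0$, then $V^+$ is separable. Quadratic terms are allowed here.
\end{lemma}

\begin{proof}
Let $\mathsf H_k=[\nabla^2V^+]_k$. By (\ref{D2}) and (\ref{sym}), the symmetric matrices $\mathsf H_2$ and $\mathsf H_0$ commute. Write $A=\xi+i\eta$, and put $\mathsf S(\xi)=\mathsf H_0$ and $\mathsf T(\xi)=\mathsf H_0-\mathsf H_2$ at $\eta=0$. These matrices are real. Since $\mathsf H_0$ is even in $\eta$ and $\partial\mathsf H_2/\partial A_l=\partial\mathsf H_0/\partial\bar A_l$, we have $\partial\mathsf H_2/\partial\eta_l=i\,\partial\mathsf T/\partial\xi_l$ at $\eta=0$. Hence $\mathsf S$ commutes with $\mathsf T$ and with all first derivatives of $\mathsf T$.

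The part of degree $2k$ of $\nabla^2V^+(\xi)$ enters $\mathsf S$ with the factor $\binom{2k}{k}$, and $\mathsf T$ with the factor $\binom{2k}{k}/(k+1)$. Thus $\mathsf S=\mathsf T+\frac12\xi\cdot\nabla\mathsf T$.

On a small ball where the multiplicities are constant, write $\mathsf T=\sum_at_a\Pi_a$, with distinct analytic eigenvalues $t_a$ and eigenprojections $\Pi_a$. For any directional derivative, denoted by a prime,
\begin{equation}\label{proj}
\Pi_a\mathsf T'\Pi_b=(t_b-t_a)\Pi_a\Pi_b'\Pi_b\quad(a\ne b),\qquad \Pi_b\Pi_b'\Pi_b=0 .
\end{equation}
As $\xi\cdot\nabla\mathsf T$ commutes with $\mathsf T$, this gives $\xi\cdot\nabla\Pi_a=0$. So $\mathsf S=\sum_as_a\Pi_a$ with $s_a=t_a+\frac12\xi\cdot\nabla t_a$.

If $s_a\equiv s_b$ for some $a\ne b$, then $t_a-t_b$ is a nonzero multiple of $|\xi|^{-2}$ along a ray. This is impossible, because the eigenvalues of an analytic one-parameter family of real symmetric matrices can be labelled analytically (Rellich's theorem \cite{kato}), and so continue along the ray to the origin. The $s_a$ are therefore distinct on a smaller ball. There $[\mathsf T',\mathsf S]=0$ and (\ref{proj}) show that all the $\Pi_a$ are constant. By analyticity $\mathsf T$ is everywhere diagonal in one orthonormal basis. So are its homogeneous parts, and hence so is $\nabla^2V^+$.
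\end{proof}

From now on $V=O(|q|^3)$, $V^+$ is separable and $V^-\ne0$. Let $V_d$ be the lowest homogeneous part of $V^-$, and put $s=d-1$, which is even. For a unit vector $\be$ we write $q=x\be+y$ with $y\perp\be$. The amplitudes of $x$ and $y$ are denoted by $a=\sqrt r\,e^{i\varphi}$ and $b$. Our plan is to show that $V$ splits as soon as $V_d$ splits to the second order along a suitable axis (Lemma~\ref{split}), and then to find such an axis (Lemmas~\ref{odd} and \ref{axis}).

Some constants are needed. Let $c^s_k=\binom{s}{(s+k)/2}$, so that $[x^s]_k=c_k^sr^{s/2}e^{ik\varphi}$. All sums over $k$ below run over the even integers. Since $\sum_{k\ne0}1/(k^2-1)=1$ and the central binomial coefficient is the largest one,
\begin{equation}\label{neg}
\sum_k\frac{c_k^sc_k^\ell}{k^2-1}<0\qquad\text{for even $\ell\ge0$}.
\end{equation}
Define
\[
S=-\sum_k\frac{(c^s_k)^2}{k^2-1}>0,\qquad
\rho=\frac1S\sum_k\frac{k^2(c^s_k)^2}{(k^2-1)^2},\qquad h=\frac1{2s+1}.
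\]
Because $(s-k+2)c^s_{k-2}=(s+k)c^s_k$, the sum over $k$ of
\[
\frac{(s+k)^2(c_k^s)^2}{k-1}-\frac{(s-k)^2(c_k^s)^2}{k+1}=2(c_k^s)^2\,\frac{(2s+1)k^2+s^2}{k^2-1}
\]
telescopes to zero. Together with $k^2-1\ge3$ for $k\ne0$, this yields
\begin{equation}\label{rho}
\frac1S\sum_k\frac{k^2(c^s_k)^2}{k^2-1}=s^2h,\qquad 0<\rho\le\frac{s^2h}3<\frac s6 .
\end{equation}

We also need rules for deciding which terms of $V$ enter a given term of $\Delta^{(N)}$. By induction in (\ref{rec}), $\iota_{F_N}\omega$ is a linear combination of trees with $N$ vertices. Each vertex is a Taylor coefficient tensor of $V$, and each of the $N-1$ edges is a Euclidean contraction. The free slots are filled with $A$, $\bar A$ and one differential. Counting differentials in the degree, we have three rules.
\begin{enumerate}
\item[(T1)] A tree with vertices of degrees $d_v$ has degree $2+\sum(d_v-2)$. This is even by phase invariance, so an even number of vertices come from $V^-$.
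\item[(T2)] For $N\le4$, a vertex $q_j^c$ with $c\ge4$ has a free slot. The tree then vanishes when pulled back to $A_j=0$.
\item[(T3)] Split each edge into its $x$-part and its $y$-part, and let $m_v$ be the degree of a vertex in $y$. Delete the $x$-edges and the vertices with $m_v=0$. Each remaining component contributes $2+\sum(m_v-2)\ge0$ to the order of the tree in $(b,\bar b)$.
\end{enumerate}

\begin{lemma}\label{split}
Suppose that (i) holds, that $V^+=f(x)+\tilde f(y)$, and that $V_d=\gamma x^d+O(|y|^3)$ with $\gamma\ne0$. Then $V$ is the sum of a function of $x$ and a function of $y$.
\end{lemma}

\begin{proof}
Suppose that $V^-$ has mixed terms, that is, terms involving both $x$ and $y$. Let $m$ be their least degree in $y$. Among those of degree $m$ in $y$, let $x^\alpha Y(y)$ be the part of least degree in $x$. If $m\le2$, the hypothesis on $V_d$ gives $\alpha+m\ge d+2$.

We use $\Delta^{(3)}$ if $f\ne0$ (case I) and $\Delta^{(4)}$ if $f=0$ (case II). Consider the terms which involve $a$ and have order $m$ in $b$. They come from trees with a mixed vertex. By (T3) one mixed vertex has $m_v=m$, and no vertex comes from $\tilde f$. For $m=1$ the last claim uses (T1): a vertex from $\tilde f$ has $m_v\ge4$ and is accompanied by at most two vertices from $V^-$, so its component would contribute at least $2$.

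The least possible degree is reached when the mixed vertex is $x^\alpha Y$ and the others come from $V_d$ and, in case I, from the lowest term of $f$. By (T3), the only term of $V_d$ which can then serve as one of the other vertices is $\gamma x^d$. By (\ref{D3}) and (\ref{D4}) we thus obtain
\begin{equation}\label{lin}
\Lie_{X}\D\Theta'+\Lie_{X_{W'}}\D\vartheta=0 .
\end{equation}
Here $W'$ and $\Theta'$ are the parts of $W$ and $\Theta$ bilinear in $\gamma x^d$ and $x^\alpha Y$. In case I, $(X,\vartheta)$ is $(X_U,\theta_1)$ for the lowest term of $f$, of degree $2M$. In case II it is $(X_W,\Theta)$ for $\gamma x^d$. In both cases (\ref{defs}) gives $X=\sigma\,\partial/\partial\varphi$ and $\D\vartheta=2\Lambda\sigma\,\D r\wedge\D\varphi$, where $\sigma$ is a nonzero multiple of $r^{M-1}$ and
\begin{equation}\label{cases}
\text{I: }\ \Lambda=M\ge2,\qquad\qquad \text{II: }\ M=s,\quad \Lambda=s-2\rho>\frac{2s}3 .
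\end{equation}
So (\ref{lin}) says that $\Lie_X\Theta'-\Lambda\sigma\,\D_aW'$ is closed, where $\D_a$ is the differential at fixed $b$.

Put $\ell=\alpha-1$ and $\nu=(s+\ell)/2$. Take $j\in\{m,m-2,\dots\}$ with $j\ge0$, and put $\mu=\nu+j/2$, $\psi=r^\nu e^{-ij\varphi}$ and
\[
w=\sum_k\frac{c^s_kc^\ell_{k-j}}{k^2-1},\qquad
T=\sum_k\frac{k\,c^s_kc^\ell_{k-j}}{(k^2-1)^2},\qquad
R=\sum_k\frac{k^2c^s_kc^\ell_{k-j}}{(k^2-1)^2}.
\]
Up to a common nonzero factor, and modulo exact forms,
\[
W'=\sum_k\frac{[x^\ell Y]_k[x^s]_{-k}}{k^2-1},\qquad
\Theta'=i\bar\partial W'+2\sum_k\frac{ik\,[x^\ell Y]_k\,\D[x^s]_{-k}}{(k^2-1)^2}.
\]
Their parts proportional to $e^{-ij\varphi}$ are $w\psi[Y]_j$ and
\[
\psi[Y]_j\Big\{(\mu w+2R)\,\D\varphi+\frac i2(\mu w+2sT)\frac{\D r}r\Big\}+iw\psi\,\bar\partial[Y]_j .
\]
The corresponding part of the closed form is
\[
\sigma\psi\Big\{[Y]_j\Big(-iE_1\,\D\varphi+E_2\frac{\D r}r\Big)+jw\,\bar\partial[Y]_j\Big\},
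\]
where
\[
E_1=j(\mu w+2R-\Lambda w),\qquad E_2=\frac j2(\mu w+2sT)+(M-1)(\mu w+2R)-\Lambda\nu w .
\]
The polynomial $[Y]_j$ equals $c^m_jY(b)$ for real $b$, so it is nonzero. Its degrees in $b$ and $\bar b$ are $(m+j)/2>0$ and $(m-j)/2$. The components $\D b\wedge\D\varphi$ and $\D b\wedge\D r$ of the exterior derivative therefore give $E_1=E_2=0$. If $j<m$, the components $\D b\wedge\D\bar b$ give $jw=0$.

For $j=1$ or $2$ the term $k=2$ shows that $R>0$, because $\ell\equiv j\pmod2$. In these cases we obtain
\begin{equation}\label{two}
2R=(\Lambda-\mu)w\ne0,\qquad \frac j2(\mu w+2sT)=(\nu-M+1)\Lambda w .
\end{equation}

If $m\ge3$, take $j\in\{1,2\}$ with the parity of $m$. Then $w=0$, contrary to (\ref{two}).

If $m=1$, then $j=1$, $\mu=(s+\alpha)/2$ and $\alpha>s$. From $c^{\alpha-1}_{k-1}=c^\alpha_k(\alpha+k)/(2\alpha)$ we get $T=R/\alpha$, and (\ref{two}) becomes
\[
(\mu-\Lambda)(\alpha-s)=2\alpha(\mu-M)\Lambda,\qquad \mu\ne\Lambda .
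\]
In case I this gives $\alpha-s=2\alpha M$, which is impossible. In case II it gives $\Lambda=(s+\alpha)/(2\alpha+2)<1$, contrary to (\ref{cases}).

If $m=2$, then $\ell\ge s$. For $j=0$ the equation $E_2=0$ reads $2(M-1)R=(\Lambda-M+1)\nu w$, so $\Lambda\le M-1$ by (\ref{neg}). By (\ref{cases}) we are in case II with $s\ge4$, and hence $\Lambda>2$. Now take $j=2$. Then $\mu=(s+\ell+2)/2>\Lambda$, and (\ref{two}) gives
\begin{equation}\label{m2}
1-\frac{sT}R=\frac{(\ell-s)\Lambda}{2(\mu-\Lambda)} .
\end{equation}
Combine the terms $\pm k$ in $T$ and in $R$, for $2\le k\le s$. Their ratio is
\[
\frac1k\,\frac{c^\ell_{k-2}-c^\ell_{k+2}}{c^\ell_{k-2}+c^\ell_{k+2}}=\frac{2(\ell+1)}{\ell^2+2\ell+k^2}\ge\frac1\ell ,
\]
with strict inequality for $k=2$. The left side of (\ref{m2}) is thus less than $(\ell-s)/\ell$. This forces $\ell>s$ and $\Lambda<2\mu/(\ell+2)<2$, a contradiction.
\end{proof}

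To find an axis, we expand (\ref{D3}) and (\ref{D4}) around a rectilinear oscillation. Let $\be,\bv$ be orthonormal. On the plane $A=a\be+b\bv$ use the coordinates $I=|A|^2$, $\varphi$ and $z=b/a=\xi+i\eta$. Up to the second order in $z$ we have $\omega=\D(2I\zeta)$, where $\zeta=\D\varphi+\xi\D\eta-\eta\D\xi$. Consider a function and a one-form
\begin{equation}\label{ansatz}
\begin{aligned}
K&=I^M(w_0+w_1\xi^2+w_2\eta^2),\\
\vartheta&=I^{M'}\big\{(t_0+t_1\xi^2+t_2\eta^2)\zeta+t_3\,\xi\D\eta-t_4\,\eta\D\xi\big\},
\end{aligned}
\end{equation}
and write $m=M-1$ in this paragraph. The field $X_K$ has $\dot I=0$, $\zeta(X_K)=\frac12\partial K/\partial I$, $\dot\xi=-\frac12I^mw_2\eta$ and $\dot\eta=\frac12I^mw_1\xi$. Hence
\begin{align*}
2I^{-m-M'}\Lie_{X_K}\vartheta={}&2(t_2w_1-t_1w_2)\xi\eta\,\zeta+mt_0\,\D(w_1\xi^2+w_2\eta^2)\\
&+(t_3-t_4)(w_1\xi\D\xi-w_2\eta\D\eta)+m(t_3w_1\xi^2+t_4w_2\eta^2)\frac{\D I}I\\
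&+Mm\big\{t_0w_0+(t_0w_1+t_1w_0)\xi^2+(t_0w_2+t_2w_0)\eta^2\big\}\frac{\D I}I .
\end{align*}
Modulo exact forms, $2\Lie_{X_K}\vartheta=I^{m+M'}\{2\kappa_0\xi\eta\,\D\varphi+(\kappa_1\xi^2+\kappa_2\eta^2)\D I/I\}$ with
\begin{equation}\label{kappa}
\begin{aligned}
\kappa_0&=t_2w_1-t_1w_2,\\
\kappa_1&=Mmt_1w_0+w_1\big\{m(1-M')t_0+mt_3-\tfrac12(m+M')(t_3-t_4)\big\},\\
\kappa_2&=Mmt_2w_0+w_2\big\{m(1-M')t_0+mt_4+\tfrac12(m+M')(t_3-t_4)\big\}.
\end{aligned}
\end{equation}
Thus $\Lie_{X_K}\D\vartheta$ vanishes up to the second order if and only if $\kappa_0=\kappa_1=\kappa_2=0$.

We now compute the coefficients of $W$ and $\Theta$ for $g=\nabla V_d$. Write
\begin{gather*}
g(x\be+y\bv)=\sum_\beta x^{s-\beta}y^\beta g^{(\beta)},\\
G_0=|g^{(0)}|^2,\qquad G_1=|g^{(1)}|^2,\qquad G_2=\frac{2\,g^{(0)}\cdot g^{(2)}}{s-1}.
\end{gather*}
Up to the second order,
\[
g_k=c^s_kr^{s/2}e^{ik\varphi}\Big\{g^{(0)}+\Big(\xi+\frac{ik\eta}s\Big)g^{(1)}
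+\Big(\xi^2+\frac{2ik\xi\eta}s+\frac{(s-k^2)\eta^2}{s(s-1)}\Big)g^{(2)}\Big\}.
\]
Insert this into (\ref{defs}), and use (\ref{rho}), $r^s=I^s(1-s|z|^2)$ and $\Imag\partial K=MK\zeta+I^M(w_1\xi\D\eta-w_2\eta\D\xi)$. Apart from terms linear in $z$, which carry the factor $g^{(0)}\cdot g^{(1)}$, we find that $W/S$ and $\Theta/S$ have the form (\ref{ansatz}) with $M=M'=s$ and
\begin{equation}\label{coef}
\begin{gathered}
2w_0=-G_0,\qquad 2w_1=sG_0-G_1-(s-1)G_2,\\
2w_2=sG_0+h\{G_1-(3s+1)G_2\},\\
t_0=(s-2\rho)w_0,\qquad t_1=st_3=(s-2\rho)w_1,\\
t_2=sw_2+\Big(\frac\rho{s^2}+h\Big)(G_1-sG_2)+\rho(G_2-sG_0),\\
t_4=w_2+\frac\rho s\{G_1-(s-1)G_2-sG_0\}.
\end{gathered}
\end{equation}

These formulas settle the homogeneous odd case. The idea of restricting the Hessian eigenvalues along a straight-line solution is borrowed from the theory of homogeneous potentials \cite{yoshida}.

\begin{lemma}\label{odd}
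If $V=V_d$ and $\Delta^{(4)}=0$, then $V$ is separable.
\end{lemma}

\begin{proof}
Let $\be$ be a maximum point of $V$ on the unit sphere. After rescaling $V$ and rotating $y$,
\[
V=\frac{x^d}d+\frac{x^{d-2}}2\sum_j\lambda_jy_j^2+O(|y|^3).
\]
By Lemma~\ref{split} and induction on $n$, it suffices to prove that every $\lambda=\lambda_j$ vanishes. By (T3) the remainder does not affect $\Delta^{(4)}$ at the order $2$ in $b$. Without the remainder each plane $(x,y_j)$ is invariant. So (\ref{kappa}) and (\ref{coef}) apply, with $g^{(0)}\cdot g^{(1)}=0$ and $(G_0,G_1,G_2)=(1,\lambda^2,\lambda)$. With $\chi=\rho/s^2+h+\rho h>0$ we have
\begin{gather*}
2w_1=-(\lambda-1)(\lambda+s),\qquad 2w_2=(\lambda-s)(h\lambda-1),\\
t_2=(s-2\rho)w_2+\lambda(\lambda-s)\chi,\qquad t_4=w_2+\frac\rho s(\lambda-s)(\lambda+1).
\end{gather*}
Hence $\kappa_0=w_1\lambda(\lambda-s)\chi$. Maximality gives $\lambda\le1$, so $\lambda\in\{0,1,-s\}$. For $\lambda=1$ or $-s$ we have $w_1=0$ and
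\[
-2\kappa_2=s(s-1)\lambda(\lambda-s)\chi+w_2\{(s-1)(s-2\rho)+t_4\}.
\]
For $\lambda=-s$ every term on the right is positive, so this value is excluded. For $\lambda=1$, (\ref{rho}) gives
\[
\frac{2\kappa_2}{s(s-1)^2h}=\frac{(3s+1)(s+1)}{s^2}\rho-(2s^2-1)h\le-\frac h3(3s+2)(s-2),
\]
which is negative for $s\ge4$.

There remains the cubic case, with all $\lambda_j\in\{0,1\}$. Write $\nabla V(q)=q\circ q$ with a symmetric bilinear product, and let $L_A$ be the symmetric matrix of multiplication by $A$. Then (\ref{defs}) reads
\[
W=\tfrac13|A\circ A|^2-2|A\circ\bar A|^2,\qquad \Theta=\Imag\partial\big(W+\tfrac49|A\circ A|^2\big).
\]
In the polynomial identity (\ref{sym}) we may replace $\bar A$ by an independent vector $A'$. It says that
\begin{equation}\label{cubic}
(L_{A\circ A}-6L_A^2)(7L_AL_{A'}-9L_{A\circ A'}-9L_{A'}L_A)\quad\text{is symmetric.}
\end{equation}
We have $\be\circ\be=\be$, and $\be^\perp$ is the sum of the eigenspaces $\mathcal E_0$ and $\mathcal E_{1/2}$ of $L_\be$. Suppose that $\mathcal E_{1/2}$ contains a unit vector $\bv$.

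Take $A=\be$, $A'=\bv$ and $\bu\in\mathcal E_0$. The $(\bu,\bv)$ entry of (\ref{cubic}) is $0$ and the $(\bv,\bu)$ entry is $(\bv\circ\bv)\cdot\bu$. So $\bv\circ\bv\perp\mathcal E_0$. For $y\in\mathcal E_{1/2}$ we have $V(\sqrt{1-|y|^2}\,\be+y)=\frac13+V(y)+O(|y|^4)$. Maximality then forces $V=0$ on $\mathcal E_{1/2}$, so $\bv\circ\bv\perp\mathcal E_{1/2}$. Hence $\bv\circ\bv=\be/2$.

Now take $A=\bv$ and $A'=\be$. On the span of $\be$ and $\bv$, the matrix (\ref{cubic}) is
\[
\begin{pmatrix}-1&0\\0&-5/4\end{pmatrix}\begin{pmatrix}0&-5\\-1&0\end{pmatrix}
=\begin{pmatrix}0&5\\5/4&0\end{pmatrix},
\]
which is not symmetric. Thus $\mathcal E_{1/2}=0$.
\end{proof}

The formulas can be checked against \cite{yn1}. For $V=q_1^3/3+\lambda q_1q_2^2/2$, the coefficient of $\D a\wedge\D\bar a$ in $\Delta^{(4)}$ at the order $2$ in $b$ is proportional to
\[
2\kappa_0-\kappa_1+\kappa_2=-\tfrac1{75}\lambda(\lambda-1)(\lambda-2)(9\lambda-11).
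\]
The quantity $\Delta_1$ printed in \cite{yn1} gives the same polynomial in $\lambda$.

Finally we let the even and odd parts interact.

\begin{lemma}\label{axis}
If (i) holds, then some unit vector $\be$ satisfies the hypotheses of Lemma~\ref{split}.
\end{lemma}

\begin{proof}
Write $V^+=\sum_jf_j(q_j)$, where $f_j$ vanishes to the order $2M_j$ and $2\le M_1\le\cdots\le M_n\le\infty$.

First let $\be$ be any coordinate axis with $f_j\neq0$. Put $M=M_j$, and let $\bv\perp\be$ be a unit vector. The other functions $f_l$ contribute to (\ref{D3}) only at orders $\ge3$ in $b$. Pull (\ref{D3}) back to the plane of $\be$ and $\bv$, and take the terms of order $2$ in $b$ and of lowest degree. They involve only $V_d$ and the lowest term of $f_j$, and the terms of $W$ and $\Theta$ linear in $z$ do not enter. Up to a common factor, this term of $f_j$ gives $U=r^M$ and $\theta_1=Mr^M\D\varphi$. Their coefficients in (\ref{ansatz}) are $(1,-M,-M)$ and $(M,-M^2,-M^2,-M,-M)$.

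Add the numbers (\ref{kappa}) for the pairs $(U,\Theta)$ and $(W,\theta_1)$. With the coefficients (\ref{coef}) and $\delta=w_2-w_1$, the vanishing of the totals $\kappa_1+\kappa_2$, $\kappa_1-\kappa_2$ and $\kappa_0$ is equivalent to
\begin{gather*}
(M-1)(t_1+t_2-t_3-t_4)=(s-1)M(w_1+w_2),\\
s(t_3-t_4)=M(M-s)\delta,\qquad t_2-t_1=M\delta .
\end{gather*}
Here we have put $G_0=0$. This is allowed because the conditions are linear in $(G_0,G_1,G_2)$ and hold for the separable system with $G_1=G_2=0$. Substitution gives $\delta=h\{(s+1)G_1+(s^2-2s-1)G_2\}$ and
\begin{gather}
(M-1)J+s(s-1)h\{G_1+(s+1)G_2\}=0,\label{e1}\\
2\rho(s-1)G_2=(M^2-Ms+s)\delta,\label{e2}\\
(s-M-\tau)\delta=h\{((s+1)\tau+s)G_2-G_1\},\label{e3}
\end{gather}
where
\[
J=\Big(\frac{(s-1)^2\rho}{s^2}+h\Big)G_1+\frac{(s^2-1)\rho-s^2h}s\,G_2,\qquad
\tau=\frac{(s-1)\rho}{s^2h}\le\frac{s-1}3 .
\]
By (\ref{rho}), $(s^2-1)\rho-s^2h=S^{-1}\sum_kk^2(s^2-k^2)(c_k^s)^2/(k^2-1)^2\ge0$. Equation (\ref{e1}) therefore shows that
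\begin{equation}\label{sign}
G_1>0\quad\Longrightarrow\quad G_2<0 .
\end{equation}

Now let $j$ be the first index such that $V_d$ depends on $q_j$, and let $\Sigma$ be the subspace $A_1=\cdots=A_{j-1}=0$. By (T2), $f_1,\dots,f_{j-1}$ drop out of the pull-backs of $\Delta^{(3)}$ and $\Delta^{(4)}$ to $\Sigma$. There are two cases.

\smallskip
\emph{The case $2M_j>d$.} By (T1), the part of degree $4d-6$ of $\Delta^{(4)}$ on $\Sigma$ is the form $\Delta^{(4)}$ of the potential $V_d$. Lemma~\ref{odd} gives $V_d=\sum_l\gamma_l(\bu_l\cdot q)^d$, with orthonormal $\bu_l$ and $\gamma_l\ne0$. For every coordinate axis $\be$ on which $V^+$ depends and every $\bv\perp\be$,
\[
G_1=sG_2=s^2d^2\sum_l\gamma_l^2(\bu_l\cdot\be)^{2s-2}(\bu_l\cdot\bv)^2 .
\]
This vanishes by (\ref{sign}). So $\bu_1$ is either parallel to one of these axes or orthogonal to all of them. In both situations $\bu_1$ is the required vector.

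\smallskip
\emph{The case $2M_j<d$.} Let $\be$ be the $q_j$-axis and $M=M_j$. Since $2\le M\le s/2$, we have $M^2-Ms+s\le0$ and $s-M-\tau>0$. If $G_1>0$, then $G_2<0$ by (\ref{sign}) and $\delta>0$ by (\ref{e2}). The two sides of (\ref{e3}) then have opposite signs. Thus $g^{(1)}=\nabla^2V_d(\be)\bv=0$ for all $\bv\perp\be$. By homogeneity, $V_d=\gamma x^d+O(|y|^3)$. It remains to show that $\gamma\ne0$.

The lowest part of $\Delta^{(3)}$ on $\Sigma$ is (\ref{D3}) with $g=\nabla V_d$ and $U=\sum_{l\ge j}u_l|A_l|^{2M}$, where $u_j\ne0$. Contracting it with $D$ gives $X_U(\Theta(D))+X_W(\theta_1(D))=0$. Since $\theta_1(D)=MU$ and $X_WU=-X_UW$, this means $X_UZ=0$ for
\[
Z=\Theta(D)-MW=\sum_kz_k|g_k|^2,\qquad z_k=\frac{k^2}{(k^2-1)^2}+\frac{s-M}{2(k^2-1)} .
\]
The field $X_U$ rotates $A_l$ with the frequency $\frac12Mu_l|A_l|^{2M-2}$. The nonzero frequencies are linearly independent functions, so $Z$ does not depend on $\varphi=\arg A_j$.

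Suppose that $\gamma=0$, so that $g^{(0)}=0$. Since $g$ depends on $x$, we can choose $\bv$ so that the least $\beta$ with $g^{(\beta)}\ne0$ satisfies $1\le\beta\le s-1$. On the plane of $\be$ and $\bv$, the part of $Z$ of order $2\beta$ in $b$ is
\[
|g^{(\beta)}|^2\sum_kz_k\big|[x^{s-\beta}y^\beta]_k\big|^2 .
\]
Put $\alpha=\min(\beta,s-\beta)$. Consider the monomial $a^{2\alpha}b^{s-2\alpha}\bar b^{\,s}$ if $\alpha=s-\beta$, and the same monomial with $a$ and $b$ exchanged otherwise. It depends on $\varphi$. Its coefficient in the last sum is
\[
\sum_kz_k\binom{s-\alpha}{(s+k)/2}\binom{s-\alpha}{(s-k)/2}=\binom s\alpha^{-2}\sum_{|k|\le s}z_k(c_k^s)^2\pi_k,
\]
where $\pi_k=\binom{(s+k)/2}{\alpha}\binom{(s-k)/2}{\alpha}$. We have $0\le\pi_k\le\pi_0$, $\pi_0>0$, and $z_k>0$ for $k\ne0$. Hence, by (\ref{rho}),
\[
\sum_kz_k(c_k^s)^2\pi_k\le\pi_0\sum_kz_k(c_k^s)^2=\pi_0S\Big(\rho-\frac{s-M}2\Big)<0 .
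\]
So $Z$ depends on $\varphi$, a contradiction.
\end{proof}

The implication (i)$\Rightarrow$(iii) now follows by induction on $n$. Lemma~\ref{even} separates $V^+$, and proves the assertion on even potentials. If $V^-\ne0$, Lemmas~\ref{axis} and \ref{split} give $V=v(x)+\tilde V(y)$. The RGE splits in the same way, so $\tilde V$ satisfies (i) with $n-1$ degrees of freedom. This completes the proof of the Theorem.

\medskip
To summarize, for an isotropic oscillator with an analytic perturbation $V=O(|q|^3)$, the three forms $\Delta^{(2)}$, $\Delta^{(3)}$ and $\Delta^{(4)}$ decide whether the RGE is Hamiltonian at all orders. They vanish exactly for the potentials which separate in Cartesian coordinates. The number of orders to be examined depends neither on the dimension nor on the degree of the potential.

Two problems remain open. The first concerns potentials which have an odd part and also contain linear or quadratic terms. Our proof does not cover them, although the expectation stated in \cite{yn2} includes them. The second concerns unperturbed oscillators with unequal frequencies. For commensurate frequencies the symplectic form can still be averaged over one phase, but the estimates of the binomial sums would have to be redone.

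\end{document}
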